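\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}

\title[A short proof of the $E_6$ and $D_4$ formulas]{A short proof of the
$E_{6}$ and $D_{4}$ formulas for Hurwitz-Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pone}{\mathbb{P}^{1}}
\newcommand{\M}{\overline{M}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\ZZ}{\Z_{2}\times\Z_{2}}
\newcommand{\Evee}{\mathbb{E}^{\vee}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Pt}{\widetilde{\Phi}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
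\newcommand{\pf}{\noindent\textsc{Proof:} }

\begin{document}

\begin{abstract}
Bryan and Gholampour expressed the $\lambda_{g}$ integrals over spaces
of degree four covers of $\Pone$ with monodromy in $A_{4}$ or $\ZZ$ as
sums over the positive roots of $E_{6}$ or $D_{4}$. We give a short
proof of their theorem. It rests on a linear first order differential
equation, obtained by allowing two simple branch points. Together with
the WDVV equations, this reduces the theorem to multiplication in the
group algebra and the degree of the Hodge bundle in genus one.
\end{abstract}

\maketitle

\section{Introduction}

The intersection theory of the Chern classes $\lambda_{i}$ of the Hodge
bundle goes back to Mumford \cite{Mumford}. Their integrals over spaces
of branched covers, the Hurwitz-Hodge integrals, govern the
Gromov-Witten theory of quotient singularities. Closed formulas were
found for double covers of $\Pone$ by Faber and Pandharipande \cite{FP}
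and for triple covers by Bryan, Graber, and Pandharipande \cite{BGP}.
This paper concerns the formula of Bryan and Gholampour \cite{BG} for
covers of degree four.

Throughout, $G$ is one of the normal subgroups $A_{4}$ and $\ZZ$ of
$S_{4}$. A connected degree four cover of $\Pone$ with $n$ branch points
and monodromy in $G$ has genus $g=n-3$, and it moves in a family of the
same dimension. So $(-1)^{g}\lambda_{g}$ integrates to a number. These
numbers, with the contributions of the disconnected covers, are the
coefficients of a series $F_{G}(x_{1},x_{2},x_{3})$ having one variable
for each non-trivial conjugacy class $c_{i}$ of $G$ (see
\S\ref{sec:notation}).

The formula for $F_{G}$ involves a root system. Let $V$ be the three
dimensional representation given by $G\subset SO(3)$. The McKay
correspondence attaches to the preimage of $G$ in $SU(2)$ the root
system $R=E_{6}$ if $G=A_{4}$, and $R=D_{4}$ if $G=\ZZ$. Each non-trivial
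irreducible representation $\rho$ of $G$ labels a simple root
$e_{\rho}$. These roots are drawn in white, and we call the other simple
roots black. For $A_{4}$, the central node is labelled by $V$.
\begin{center}
\begin{picture}(260,42)(0,-6)
\multiput(0,0)(60,0){3}{\circle{6}}
\multiput(30,0)(60,0){2}{\circle*{6}}
\put(60,28){\circle*{6}}
\multiput(3,0)(30,0){4}{\line(1,0){24}}
\put(60,3){\line(0,1){22}}
\multiput(200,0)(60,0){2}{\circle{6}}
\put(230,0){\circle*{6}}
\put(230,28){\circle{6}}
\multiput(203,0)(30,0){2}{\line(1,0){24}}
\put(230,3){\line(0,1){22}}
\end{picture}
\end{center}
Write $\alpha^{\rho}$ for the coefficient of $e_{\rho}$ in a root
$\alpha$, and $z_{i}$ for the order of the centralizer of an element of
$c_{i}$. Put
\[
\theta_{\rho}=\frac{2\pi\dim\rho}{|G|}
+\sum_{i=1}^{3}\frac{1}{z_{i}}\sqrt{3-\chi_{V}(c_{i})}\;
\chi_{\rho}(c_{i})\,x_{i}.
\]

\begin{theorem}[Bryan-Gholampour]\label{thm:main}
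Let $\h'''(t)=\frac12\tan(-t/2)$. For $G=A_{4}$ and $G=\ZZ$ we have,
up to terms of degree less than three,
\[
F_{G}(x_{1},x_{2},x_{3})=\frac12\sum_{\alpha\in R^{+}}
\h\Big(\pi+\sum_{\rho}\alpha^{\rho}\theta_{\rho}\Big).
\]
\end{theorem}

The summands belonging to the black simple roots do not involve the
variables and are discarded. As explained in \cite{BG,BG2}, the theorem
implies the genus zero Crepant Resolution Conjecture for $[\C^{3}/G]$.

The proof in \cite{BG} reconstructs $F_{G}$ from the WDVV equations and
several infinite families of initial values. One family is taken from
\cite{FP}. Another comes from a separate computation of $S_{4}$
integrals, which uses a non-linear system of auxiliary series and a
series evaluated in \cite{BGP}. Later, Hu \cite{Hu} treated the dihedral
groups by a similar reconstruction, starting from the cyclic case
\cite{CCIT} and using quantum Riemann-Roch. The orbifold
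$[\C^{3}/(\ZZ)]$ is toric and can also be studied by mirror symmetry
\cite{BC}. We know of no other proof for $A_{4}$.

We keep the plan of comparing two solutions of the WDVV equations, but
we evaluate no auxiliary series. In their place we use one linear
differential equation (Proposition~\ref{prop:key}), proved for both
groups at once. Its coefficients need not be computed: it is enough that
each depends on a single variable. The only Hodge integral over a space
of positive dimension that we evaluate directly is a degree over
$\M_{0,4}$. We do not use the results of \cite{FP,BGP} or the
Gromov-Witten theory of the resolution, and all verifications are done
by hand.

Several ingredients have appeared before, and we include their proofs.
Simple branch points were used as an auxiliary device in \cite{BGP} and
\cite{BG}. The genus count in Lemma~\ref{lem:separate}, the reduction to
normal subgroups in Lemma~\ref{lem:normal}, and the particular WDVV
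relations of \S\ref{sec:klein} and \S\ref{sec:A4} are adapted from
\cite{BG}. Proposition~\ref{prop:roots} belongs to the theory of
trigonometric solutions of the WDVV equations and their restrictions
\cite{MH,AF}. Lemma~\ref{lem:kill} is in the spirit of the braided
commutativity of twisted sectors \cite{JKK}. What we add is the linear
equation and the observation that it removes the need for the initial
values.

\section{Notation and results}\label{sec:notation}

Let $H$ be a subgroup of $S_{4}$ and let $S=(a_{1},\dots,a_{n})$, with
$n\geq3$, be a list of conjugacy classes of $H$. We write $\M_{S}(BH)$
for the stack of genus zero twisted stable maps to $BH$ having monodromy
$a_{i}$ at the $i$th marking. It has dimension $n-3$, and its degree
over $\M_{0,n}$ is $1/|H|$ times the number of solutions of
$h_{1}\dotsm h_{n}=1$ with $h_{i}\in a_{i}$. Through the action of $H$
on four letters, each point of the stack gives a degree four cover
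$\Cbar$, possibly disconnected. The spaces $H^{1}(\Cbar,\mathcal{O})$
form the dual Hodge bundle $\Evee$, and we set
\[
\br{a_{1}\dotsm a_{n}}^{H}=\int_{\M_{S}(BH)}c(\Evee).
\]

We identify a conjugacy class with the sum of its elements, and extend
the bracket multilinearly to the center $Z_{H}$ of $\C[H]$. Let
$(a,b)_{H}$ be $1/|H|$ times the coefficient of $1$ in $ab$. The three
point integrals are then $\br{a\,b\,c}^{H}=(ab,c)_{H}$.

We number the non-trivial classes of $G$ by the following
representatives:
\[
\begin{array}{c|ccc}
 &c_{1}&c_{2}&c_{3}\\ \hline
\ZZ&(13)(24)&(14)(23)&(12)(34)\\
A_{4}&(123)&(132)&(12)(34)
\end{array}
\]
In both cases, conjugation by $(12)$ exchanges $c_{1}$ and $c_{2}$ and
fixes $c_{3}$. The generating function is
\[
F=F_{G}=\sum_{n\geq3}\frac{1}{n!}\br{x^{n}}^{G},\qquad
x=x_{1}c_{1}+x_{2}c_{2}+x_{3}c_{3},
\]
where an exponent inside a bracket indicates a repeated insertion.
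Numerical subscripts on $F$ will denote partial derivatives. From the
multiplication in $Z_{G}$, the non-zero third derivatives at the origin
are
\begin{equation}\label{eq:cubic}
\begin{aligned}
&F_{123}=\tfrac14&&\text{for }\ZZ,\\
&F_{123}=1,\quad F_{111}=F_{222}=\tfrac43,\quad F_{333}=\tfrac12
&&\text{for }A_{4}.
\end{aligned}
\end{equation}

Because the local monodromies multiply to $1$, and because $S_{4}$ acts
on $G$ by conjugation, $F$ has the following \emph{symmetries}.
\begin{itemize}
\item For $\ZZ$, the three exponents of each monomial have the same
parity, and $F$ is symmetric in $x_{1},x_{2},x_{3}$.
\item For $A_{4}$, the exponents of $x_{1}$ and $x_{2}$ in each monomial
agree modulo $3$, and $F$ is symmetric in $x_{1},x_{2}$.
\end{itemize}

Let $\Ft=\Ft_{G}$ be the right hand side of Theorem~\ref{thm:main} with
its terms of degree less than three removed. Such terms are ignored in
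all formulas for $\Ft$. It is convenient to put $\kk(t)=\h(\pi+t)$, so
that
\[
\kk'''(t)=\tfrac12\cot\tfrac t2,\qquad
\kk''(t)=\log\sin\tfrac t2+\text{const}.
\]
Up to quadratic polynomials, $\kk$ is even and has period $2\pi$.

\begin{prop}\label{prop:D4}
With the first sum taken over the signs $s_{i}=\pm1$ having
$s_{1}s_{2}s_{3}=1$,
\[
\Ft_{\ZZ}=\sum_{s}\kk\Big(\frac{\pi+s_{1}x_{1}+s_{2}x_{2}+s_{3}x_{3}}{2}\Big)
+\frac12\sum_{i=1}^{3}\kk(\pi-x_{i}).
\]
\end{prop}

\begin{prop}\label{prop:E6}
Let $\omega=e^{2\pi\sqrt{-1}/3}$, and put
\[
\vartheta=\frac{\pi-x_{3}}{2},\qquad
p_{j}=\frac{2\pi}{3}+\frac{\omega^{j}x_{1}+\omega^{-j}x_{2}}{\sqrt3}.
\]
Then
\[
\Ft_{A_{4}}=\sum_{j=0}^{2}\big(\kk(p_{j}-\vartheta)+2\kk(p_{j})
+\kk(p_{j}+\vartheta)\big)+4\kk(\vartheta)+\tfrac12\kk(2\vartheta).
\]
\end{prop}

\noindent\textsc{Proof of both propositions:} We read off the white
coefficients of the positive roots \cite[Plates IV, V]{Bourbaki}. For
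$D_{4}$, the sum $\sum\alpha^{\rho}\theta_{\rho}$ equals each
$\theta_{\rho}$ twice, each sum of two distinct $\theta_{\rho}$ once,
and the sum of all three twice. The $\theta_{\rho}$ are the arguments
displayed above for $s\neq(1,1,1)$. Their sums in pairs are the
$\pi-x_{i}$, and their total is $2\pi-\frac12(\pi+x_{1}+x_{2}+x_{3})$.

For $E_{6}$, the two end nodes have $\theta_{\rho}=p_{1}-\vartheta$ and
$p_{2}-\vartheta$, and $\theta_{V}=\vartheta$. The numbers of positive
roots with given white coefficients are as follows.
\[
\begin{array}{c|cccc}
\text{end coefficients}&\alpha^{V}=0&\alpha^{V}=1&\alpha^{V}=2&\alpha^{V}=3\\ \hline
(0,0)&3&8&1&0\\
(1,0)&2&4&2&0\\
(0,1)&2&4&2&0\\
(1,1)&0&2&4&2
\end{array}
\]
The first row gives the last two terms of the formula. Since
$p_{1}+p_{2}=2\pi-p_{0}$, the other rows give the summands $j=1,2,0$.
\qed

\medskip
These formulas show that $\Ft$ has the same symmetries as $F$. It also
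satisfies \eqref{eq:cubic}. For $\ZZ$ we get
$\Ft_{123}(0)=\frac12\kk'''(\frac{\pi}{2})=\frac14$. For $A_{4}$, the
values $\cot\frac{\pi}{12}=\sqrt3+2$ and $\cot\frac{7\pi}{12}=\sqrt3-2$
give, at the origin,
\[
\Ft_{123}=\tfrac14\cdot4,\qquad
\Ft_{111}=\tfrac{1}{2\sqrt3}\big(2\sqrt3+\tfrac{2}{\sqrt3}\big),\qquad
\Ft_{333}=\tfrac{1}{16}(3\cdot4-4).
\]

\subsection{Outline of the proof}
We study the second derivative of $F$ normal to the plane
$x_{1}=x_{2}$:
\[
\Phi(u,v)=\big((\partial_{1}-\partial_{2})^{2}F\big)(u,u,v).
\]
We define $\Pt$ from $\Ft$ in the same way.

\begin{prop}\label{prop:key}
For $G=\ZZ$, the series $\Phi_{v}$ is independent of $u$. For $G=A_{4}$,
there are power series $A(u)$ and $B(v)$, with $A(0)=3$, such that
\[
A(u)\,\Phi_{u}+B(v)\,\Phi_{v}=4.
\]
\end{prop}

In \S\ref{sec:WDVV} we show that $F$ and $\Ft$ both satisfy the WDVV
equations. These equations fix the leading part of $F-\Ft$ up to a
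scalar, and in \S\ref{sec:klein} and \S\ref{sec:A4} we use
Proposition~\ref{prop:key} to show that the scalar vanishes. The
proposition is proved in \S\ref{sec:transp}, independently of those two
sections.

\section{The WDVV equations}\label{sec:WDVV}

For $H\subset S_{4}$ and a formal variable $x\in Z_{H}$, define a product
$*$ on $Z_{H}$, with power series coefficients, by
\[
(a*b,c)_{H}=\sum_{n\geq0}\frac{1}{n!}\br{a\,b\,c\,x^{n}}^{H}.
\]
At $x=0$ it is the product of the group algebra. We use the following
standard fact.

\begin{thm}\label{thm:assoc}
The product $*$ is commutative and associative, with unit $1$.
\end{thm}

This is the associativity of orbifold quantum cohomology
\cite[\S6.2]{AGV}, with the class $c(\Evee)$ inserted. The argument
requires that the inserted class be compatible with forgetting an
unbranched marking, which is clear, and that it factor on boundary
divisors. The latter follows from the normalization sequence of $\Cbar$.
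It expresses $\Evee$ as the sum of the dual Hodge bundles of the two
sides, up to flat bundles with finite monodromy, whose rational Chern
classes are trivial.

Let $g_{ij}=(c_{i},c_{j})_{G}$, with inverse matrix $g^{ij}$. For $\ZZ$
we have $g_{ij}=\frac14\delta_{ij}$. For $A_{4}$ the non-zero entries are
$g_{12}=g_{21}=\frac13$ and $g_{33}=\frac14$. Expanding
$(c_{i}*c_{j},c_{k}*c_{l})_{G}$ gives the WDVV equations.

\begin{cor}\label{cor:WDVV}
The expression
\[
[ij|kl]=|G|\,g_{ij}g_{kl}+\sum_{m,n}F_{ijm}\,g^{mn}F_{nkl}
\]
satisfies $[ij|kl]=[ik|jl]$.
\end{cor}

\begin{prop}\label{prop:roots}
The series $\Ft$ satisfies the same equations.
\end{prop}

\pf The equations hold at the origin, because $\Ft$ and $F$ have the same
cubic terms. It suffices to show that $[ij|kl]-[ik|jl]$, formed from
$\Ft$, is constant.

Let $U$ be the orthogonal complement of the black simple roots in the
complex span of $R$, and let $R'$ be $R^{+}$ with the black simple roots
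removed. Define $\xi=\xi(x)\in U$ by $e_{\rho}\cdot\xi=\theta_{\rho}$, so
that $\Ft=\frac12\sum_{\alpha\in R'}\kk(\alpha\cdot\xi)$. By Weyl
invariance, the quadratic form
$\frac12\sum_{\alpha\in R^{+}}(\alpha\cdot d\xi)^{2}$ is a non-zero
multiple of $d\xi\cdot d\xi$. The lists of arguments in
Propositions~\ref{prop:D4} and~\ref{prop:E6} show that it equals
\[
\tfrac32(dx_{1}^{2}+dx_{2}^{2}+dx_{3}^{2})\qquad\text{or}\qquad
8\,dx_{1}dx_{2}+3\,dx_{3}^{2},
\]
which in either case is proportional to $\sum g_{ij}dx_{i}dx_{j}$. We may
therefore contract indices using the inner product of $U$.

Put $t_{\alpha}=\cot\frac12(\alpha\cdot\xi)$ and, for $a,b\in U$,
\[
T(a,b)=\sum_{\alpha\in R'}t_{\alpha}\,(\alpha\cdot a)(\alpha\cdot b)\,\alpha.
\]
The black simple roots are mutually orthogonal, so the reflection in any
one of them permutes $R'$. It also fixes $\xi$, $a$, and $b$. Hence it
fixes $T(a,b)$, and $T(a,b)$ lies in $U$. Up to a constant factor, the
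difference we must study is thus
\begin{multline*}
T(a,b)\cdot T(c,d)-T(a,c)\cdot T(b,d)\\
=\sum_{\{\alpha,\beta\}\subset R'}t_{\alpha}t_{\beta}\,(\alpha\cdot\beta)\,
(\alpha\wedge\beta)(a,d)\,(\alpha\wedge\beta)(b,c)
\end{multline*}
for constant vectors $a,b,c,d\in U$.

Each non-orthogonal pair $\{\alpha,\beta\}$ lies in a unique subsystem of
type $A_{2}$, and we group the terms accordingly. A subsystem containing
a black simple root contributes nothing, since $\alpha\wedge\beta$ then
vanishes on $U$. Consider any other subsystem. The summands are
unchanged when a root is replaced by its negative, so we may take its
three roots to satisfy $\alpha+\beta+\gamma=0$. Their mutual inner
products are equal, and
$\alpha\wedge\beta=\beta\wedge\gamma=\gamma\wedge\alpha$. The
contribution is then a constant multiple of
$t_{\alpha}t_{\beta}+t_{\beta}t_{\gamma}+t_{\gamma}t_{\alpha}$, which is
$1$ by the addition formula for the cotangent. \qed

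\medskip
We also need to compare the integrals for different groups.

\begin{lem}\label{lem:normal}
Let $N$ be a normal subgroup of $H\subset S_{4}$. For
$a_{1},\dots,a_{n}\in Z_{H}\cap\C[N]$,
\[
\br{a_{1}\dotsm a_{n}}^{N}=[H:N]\,\br{a_{1}\dotsm a_{n}}^{H}.
\]
\end{lem}

\pf If an $H$-cover has monodromy in $N$ at every marking, the associated
$H/N$-cover is trivial, because the base is a tree of rational curves.
Reductions of the structure group to $N$ correspond to its sheets. So
$\M_{0,n}(BN)$ is \'etale of degree $[H:N]$ over this part of
$\M_{0,n}(BH)$, and the map preserves $\Cbar$. \qed

\section{Computing $F_{\ZZ}$}\label{sec:klein}

Let $G=\ZZ$. We begin with the one integral that we need:
\begin{equation}\label{eq:four}
F_{1111}(0)=-\tfrac14=\Ft_{1111}(0).
\end{equation}
For $S=(c_{1},c_{1},c_{1},c_{1})$, the stack $\M_{S}(BG)$ has degree
$\frac14$ over $\M_{0,4}$, and $\Cbar$ consists of two copies of the
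double cover branched at the four markings. The $j$-invariant of that
curve has degree $6$ on $\M_{0,4}$, and $\lambda_{1}$ is $\frac1{12}$ of
the class of a point on the $j$-line. Hence
$\br{c_{1}^{4}}=-2\cdot\frac14\cdot\frac{6}{12}$. On the other side,
$\Ft_{1111}(0)=\frac14\kk''''(\frac\pi2)+\frac12\kk''''(\pi)
=-\frac18-\frac18$.

Next, $\Pt_{v}$ is independent of $u$. Indeed, the only terms of
Proposition~\ref{prop:D4} that survive
$(\partial_{1}-\partial_{2})^{2}\partial_{3}$ have $s_{1}=-s_{2}$, and
these are functions of $x_{1}-x_{2}$ and $x_{3}$.

Suppose that $F\neq\Ft$, and let $P$ be the lowest homogeneous part of
$F-\Ft$. Its degree $n$ is at least $4$. Subtract the equations
$[11|22]=[12|12]$ and $[11|23]=[12|13]$ for $\Ft$ from those for $F$. By
\eqref{eq:cubic}, the terms of degree $n-3$ give
\[
P_{123}=0,\qquad P_{111}=P_{122}+P_{133}.
\]
By the first equation and the symmetries, every monomial of $P$ involves
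at most two variables and has even exponents. In particular $n$ is even.
Applying $\partial_{2}$ to the second equation gives
$P_{1112}=P_{1222}$. So the numbers $\partial_{1}^{a}\partial_{2}^{b}P$,
with $a,b$ positive and even and $a+b=n$, have a common value. Applying
$\partial_{1}^{n-3}$ instead shows that $\partial_{1}^{n}P$ is twice that
value. Therefore
\[
P=\kappa\sum_{i<j}\big((x_{i}+x_{j})^{n}+(x_{i}-x_{j})^{n}\big),
\qquad\kappa\neq0.
\]
Equation \eqref{eq:four} excludes $n=4$. For $n\geq6$, the lowest part of
$\Phi_{v}-\Pt_{v}$ is a non-zero multiple of
$(u+v)^{n-3}-(u-v)^{n-3}$, which depends on $u$. This contradicts
Proposition~\ref{prop:key}, and Theorem~\ref{thm:main} holds for $\ZZ$.
\qed

\section{Computing $F_{A_{4}}$}\label{sec:A4}

Let $G=A_{4}$. We first check that $\Ft$ satisfies an equation of the
form given in Proposition~\ref{prop:key}.

\begin{lem}\label{lem:euler}
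There are power series $\widetilde{A}(u)$ and $\widetilde{B}(v)$, with
$\widetilde{A}(0)=3$, such that
$\widetilde{A}\,\Pt_{u}+\widetilde{B}\,\Pt_{v}=4$. Moreover,
$\Pt_{u}(0,v)$ is not constant.
\end{lem}

\pf The operator $\partial_{1}-\partial_{2}$ kills $p_{0}$ and
$\vartheta$, and sends $p_{1},p_{2}$ to $\pm\sqrt{-1}$. At $(u,u,v)$,
both $p_{1}$ and $p_{2}$ equal $p=\frac{2\pi}{3}-\frac{u}{\sqrt3}$. Put
\[
X(u)=\sin^{2}\tfrac p2,\qquad Y(v)=\sin^{2}\tfrac\vartheta2.
\]
Then $\sin\frac{p-\vartheta}{2}\sin\frac{p+\vartheta}{2}=X-Y$, so up to
additive constants
\[
\Pt=-2\big(\kk''(p-\vartheta)+2\kk''(p)+\kk''(p+\vartheta)\big)
=-2\log\big(X(X-Y)\big).
\]
Euler's identity gives $X\Pt_{X}+Y\Pt_{Y}=-4$. We may therefore take
\[
\widetilde{A}=-X/X'=\sqrt3\tan\tfrac p2,\qquad
\widetilde{B}=-Y/Y'=2\tan\tfrac\vartheta2.
\]
The last claim follows from
$\Pt_{u}=-2X'\big(\frac1X+\frac{1}{X-Y}\big)$. \qed

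\medskip
We now expand along the $x_{3}$-axis, that is, in powers of the ideal
$I=(x_{1},x_{2})$. Let $w$, $f$, and $q$ be the restrictions of
$F_{333}$, $F_{123}$, and $F_{111}$ to this axis. By \eqref{eq:cubic},
$f$ and $q$ are invertible series. The symmetries give
\begin{equation}\label{eq:axis}
\begin{gathered}
F_{222}\equiv q,\qquad
F_{112}\equiv F_{122}\equiv F_{113}\equiv F_{223}\equiv0\pmod I,\\
F_{133}\equiv f'x_{2},\qquad F_{233}\equiv f'x_{1}\pmod{I^{2}}.
\end{gathered}
\end{equation}
We use two WDVV equations, $[11|22]=[12|12]$ and $[13|23]=[12|33]$:
\begin{gather}
3F_{111}F_{222}+4F_{113}F_{223}
=\tfrac43+3F_{112}F_{122}+4F_{123}^{2},\label{eq:W1}\\
\begin{aligned}
&3F_{123}^{2}+3F_{113}F_{223}+4F_{133}F_{233}\\
&\qquad\qquad=1+3F_{112}F_{233}+3F_{122}F_{133}+4F_{123}F_{333}.
\end{aligned}\label{eq:W2}
\end{gather}
On the axis they become
\begin{equation}\label{eq:quadratic}
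9q^{2}=4(1+3f^{2}),\qquad 3f^{2}=1+4fw.
\end{equation}

\begin{lem}\label{lem:order4}
The difference $F-\Ft$ lies in $I^{4}$.
\end{lem}

\pf The triple angle formula for the cotangent gives
$\sum_{j=-1}^{1}\kk(\vartheta+\frac{2\pi j}{3})=\frac19\kk(3\vartheta)$.
With $\vartheta=(\pi-v)/2$, Propositions~\ref{prop:D4}
and~\ref{prop:E6} then yield
\[
3\Ft_{A_{4}}(0,0,v)=3\kk(\vartheta)+\tfrac32\kk(2\vartheta)+\kk(3\vartheta)
=\Ft_{\ZZ}(v,v,v).
\]
By Lemma~\ref{lem:normal} we also have
$3F_{A_{4}}(0,0,v)=F_{\ZZ}(v,v,v)$. So $F$ and $\Ft$ agree on the axis,
by \S\ref{sec:klein}, and they have the same $w$. The equations
\eqref{eq:quadratic} and the values $f(0)=1$, $q(0)=\frac43$ then show
that they have the same $f$ and $q$. This suffices, because the only
monomials in $x_{1},x_{2}$ of degree less than four allowed by the
symmetries are $1$, $x_{1}x_{2}$, $x_{1}^{3}$, and $x_{2}^{3}$. \qed

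\begin{lem}\label{lem:leading}
If $F\neq\Ft$, there are an integer $n\geq4$ and a constant
$\kappa\neq0$ with
\[
\Phi-\Pt=\kappa\,q(v)^{n-2}u^{n-2}+O(u^{n-1}).
\]
\end{lem}

\pf Let $P$ be the part of $F-\Ft$ of lowest degree in $x_{1},x_{2}$. It
is a form of degree $n\geq4$ with coefficients in $\C[[x_{3}]]$. Note
that \eqref{eq:axis} holds for $\Ft$ as well as for $F$.

Subtract \eqref{eq:W1} for $\Ft$ from \eqref{eq:W1} for $F$, and work
modulo $I^{n-2}$. Only the first term contributes, and we get
$P_{111}+P_{222}=0$. Thus the coefficients of
$x_{1}^{a}x_{2}^{b}/(a!\,b!)$ in $P$, for $a\equiv b$ modulo $3$, agree
up to the sign $(-1)^{b}$. In other words,
\[
P=\phi(x_{3})\,Q,\qquad
Q=\sum_{j=0}^{2}(\omega^{j}x_{1}-\omega^{-j}x_{2})^{n}.
\]
Symmetry in $x_{1},x_{2}$ forces $n$ to be even. At $x_{1}=x_{2}=u$ we
then have
\begin{equation}\label{eq:Q}
(\partial_{1}-\partial_{2})^{2}Q=-Q_{12}
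=2n(n-1)(\sqrt{-3}\,u)^{n-2}\neq0.
\end{equation}

Now subtract the two copies of \eqref{eq:W2}, working modulo $I^{n-1}$.
By \eqref{eq:axis}, the result is
\[
(6f-4w)P_{123}=3f'\,(x_{1}P_{112}+x_{2}P_{122})=3(n-2)f'P_{12}.
\]
From \eqref{eq:quadratic} we get $6f-4w=(1+3f^{2})/f$ and
$q'/q=3ff'/(1+3f^{2})$. Since $Q_{12}\neq0$, it follows that
$\phi'=(n-2)(q'/q)\,\phi$. So $\phi$ is a non-zero constant multiple of
$q^{n-2}$, and \eqref{eq:Q} gives the lemma. \qed

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:main} for $A_{4}$:} Suppose
that $F\neq\Ft$. By Proposition~\ref{prop:key} and
Lemma~\ref{lem:euler},
\[
A\,\Phi_{u}+B\,\Phi_{v}=\widetilde{A}\,\Pt_{u}+\widetilde{B}\,\Pt_{v}.
\]
At $u=0$ we have $A=\widetilde{A}=3$, $\Phi_{u}=\Pt_{u}=2q$, and
$\Phi_{v}=\Pt_{v}=-2f$. Hence $B=\widetilde{B}$. By
Lemma~\ref{lem:leading},
\begin{align*}
\widetilde{A}(u)-A(u)
&=\frac{A\,(\Phi-\Pt)_{u}+B\,(\Phi-\Pt)_{v}}{\Pt_{u}}\\
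&=\tfrac32(n-2)\,\kappa\,q(v)^{n-3}u^{n-3}+O(u^{n-2}).
\end{align*}
The left side does not involve $v$, and $n>3$. So
$q=\frac12\Pt_{u}(0,v)$ is constant, contrary to Lemma~\ref{lem:euler}.
\qed

\section{Hurwitz-Hodge integrals with two transpositions}\label{sec:transp}

It remains to prove Proposition~\ref{prop:key}. Let $G$ be either group,
and let $H$ be generated by $G$ and $(12)$. Thus $H$ is $S_{4}$ or is
dihedral of order $8$. Let $\tau$ be the class of $(12)$ in $H$, and put
\[
\mu=c_{1}+c_{2},\qquad\nu=c_{1}-c_{2}.
\]
Let $Z^{+}$ and $Z^{-}$ be the spans of the even and the odd classes of
$H$. Then $Z^{+}$ has the orthogonal basis $1,\mu,c_{3}$, and
\[
Z_{H}=Z^{+}\oplus Z^{-},\qquad Z_{G}=Z^{+}\oplus\C\nu.
\]
We extend scalars to $\C[[u,v]]$ and take both products $*$ at
$x=u\mu+vc_{3}$. Both decompositions are $\Z_{2}$-gradings for these
products. For $H$ this is because a cover has an even number of odd
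monodromies, and for $G$ it is because of the symmetry exchanging
$c_{1}$ and $c_{2}$. The two products agree on $Z^{+}$, since by
Lemma~\ref{lem:normal} the integrals differ there by the same factor of
$2$ as the pairings.

\begin{lem}\label{lem:kill}
Let $\eta=\nu*\nu\in Z^{+}$. Then $\eta*\tau=0$.
\end{lem}

\pf By the grading on $Z_{G}$, we have $\eta*\nu=m\nu$ for some
$m\in\C[[u,v]]$. The center of a group algebra has no non-zero
nilpotents, so $m(0,0)\neq0$. Multiplying by $\nu$ gives
$\eta*\eta=m\eta$. This is an identity in $Z^{+}$, and so in $Z_{H}$ we
have
\[
(m-\eta)*(\eta*\tau)=0.
\]
In the group algebra, an element $z\in Z^{-}$ commutes with $\nu$ because
it is central. It anticommutes with $\nu$ because every odd element of
$H$ conjugates $\nu$ to $-\nu$. Hence $\nu z=0$. At $u=v=0$,
multiplication by $m-\eta$ therefore acts on $Z^{-}$ as the non-zero
scalar $m(0,0)$. So it is invertible on $Z^{-}[[u,v]]$, and
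$\eta*\tau=0$. \qed

\begin{lem}\label{lem:separate}
There are power series $A(u)$ and $B(v)$, with $A(0)=3$ and $B(0)=2$,
such that
\[
\tau*\tau=\begin{cases}
6+A(u)\,\mu+B(v)\,c_{3}&\text{if }G=A_{4},\\
2+B(v)\,c_{3}&\text{if }G=\ZZ.
\end{cases}
\]
\end{lem}

\pf The values at $u=v=0$ are those of $\tau^{2}$ in the group algebra.
The coefficient of $1$ is constant, since
$(\tau*\tau,1)_{H}=(\tau,\tau)_{H}$. The coefficients of $\mu$ and
$c_{3}$ are constant multiples of the $u$ and $v$ derivatives of
\[
\sum_{a+b\geq1}\br{\tau^{2}\mu^{a}c_{3}^{b}}^{H}\frac{u^{a}v^{b}}{a!\,b!}.
\]
So it suffices to show that these integrals vanish when $a,b>0$ in the
case of $A_{4}$, and when $a>0$ in the case of $\ZZ$.

In the first case the monodromy group contains a $3$-cycle and a double
transposition. In the second it contains one of $(12),(34)$ and one of
$(13)(24),(14)(23)$. Either way it is transitive, so $\Cbar$ is
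connected, and by Riemann-Hurwitz its genus is $a+b-2$. The moduli space
has dimension $a+b-1$, which exceeds the rank of $\Evee$, so the
integral is zero. \qed

\medskip
\noindent\textsc{Proof of Proposition~\ref{prop:key}:} By
Lemma~\ref{lem:kill},
\[
(\eta,\tau*\tau)_{G}=2(\eta,\tau*\tau)_{H}=2(\eta*\tau,\tau)_{H}=0.
\]
From the definition of $\eta$,
\[
(\eta,1)_{G}=(\nu,\nu)_{G},\qquad(\eta,\mu)_{G}=\Phi_{u},\qquad
(\eta,c_{3})_{G}=\Phi_{v}.
\]
Here $(\nu,\nu)_{G}$ is $-\frac23$ for $A_{4}$ and $\frac12$ for $\ZZ$.
Substituting Lemma~\ref{lem:separate}, we obtain
$A(u)\Phi_{u}+B(v)\Phi_{v}=4$ in the first case and $B(v)\Phi_{v}=-1$ in
the second. This proves the proposition, and with it
Theorem~\ref{thm:main}. \qed

\begin{rem}
The two series that \cite{BG} takes as input can now be read off. For
$\ZZ$, the theorem gives $F_{111}(u,0,0)=\frac12\tan(-u/2)$, the
hyperelliptic series of \cite{FP}. For $A_{4}$, the equality $F=\Ft$
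forces $A=\widetilde{A}$, and so
\[
\tfrac13A(u)=\tfrac{1}{\sqrt3}\tan\big(\tfrac\pi3-\tfrac{u}{\sqrt{12}}\big).
\]
Up to the signs caused by dualizing the Hodge bundle, this is the series
of \cite{BGP} for triple covers with two simple branch points.
\end{rem}

\end{document}
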